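\documentclass{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Energy, normal modes and partition function of the Coulomb gas of the fourth Painlev\'e equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the gas of positive and negative unit charges in a parabolic potential. Its equilibria include the poles of all rational solutions of the fourth Painlev\'e equation (PIV). At every equilibrium the linearized equations are shown to have explicit nonzero integer eigenvalues $\nu$. Darboux transformations are used to compute the energy, which equals $\sum(\nu-1-\nu\log|\nu|)$. For all real equilibria the partition function is a product of Gamma functions at any temperature. When both signs are present this gives a new integral of Mehta type.
\end{abstract}

\section{Introduction}

Self-similar solutions of NLS-type systems are governed by PIV. Boiti, Marikhin, Pempinelli and Shabat \cite{BMPS} established this for the Heisenberg, Volterra and Toda models. They also found that the poles of a rational solution $w=-\delta\xi+\sum c_i/(\xi-\xi_i)$, $c_i=\pm1$, are an equilibrium of a Coulomb gas. In the variable $z=\sqrt{2(\delta-1)}\,\xi$ the equilibrium equations are
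\begin{equation}\label{eq}
F_i:=z_i-2\sum_{j\ne i}\frac{c_j}{z_i-z_j}=0,\qquad i=1,\dots,N,
\end{equation}
with distinct complex $z_i$. Here $c_iF_i=\partial U/\partial z_i$, where
\begin{equation}\label{U}
U=\frac12\sum_i c_iz_i^2-\sum_{i<j}c_ic_j\log(z_i-z_j)^2 .
\end{equation}

The gas with charges of one sign is solved exactly. Its equilibrium consists of the zeros of a Hermite polynomial, and the energy is given by the discriminant $\prod\nu^\nu$ \cite{Sz}. The Jacobian $J=(\partial F_i/\partial z_j)$ has the eigenvalues $\nu=1,\dots,N$ (see \cite{ABCOP}, and \cite{MS} for a recent application). The partition function is Mehta's integral \cite{Fo}.

For two signs, Veselov \cite{Ve} described all equilibria by pairs of Hermite Wronskians, using a theorem of Oblomkov \cite{Ob}. Roberts \cite{Ro} factored the discriminants of the polynomials that occur for PIV, so a product form of the energy is implicit in his work for those special equilibria. Horv\'ath \cite{Ho} and Luo \cite{Lu} studied the energy with one species held fixed. Felder and Veselov \cite{FV}, proving a conjecture of Conti and Masoero, found the frequencies of the Calogero--Moser system at the zeros of a single Wronskian. We have not found the spectrum of $J$, the energy of a general equilibrium, or the partition function in the literature.

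Our aim is to compute these three quantities. An equilibrium is labelled by two finite sets $A,B$ of positive integers, which determine a multiset $H$ of hook lengths (Section 2). We prove the following.

\begin{description}
\item[I.] \textbf{Energy.} At every equilibrium with $n$ negative charges,
\begin{equation}\label{I}
\prod_{i<j}(z_i-z_j)^{2c_ic_j}=(-1)^n\prod_{a\in A}a^a\prod_{b\in B}(-b)^b .
\end{equation}

\item[II.] \textbf{Normal modes.} Every equilibrium is nondegenerate. Counted with multiplicity,
\begin{equation}\label{II}
\operatorname{Spec}J=A\sqcup B\sqcup H\sqcup(-H),\qquad
\operatorname{Re}U=\sum_{\nu\in\operatorname{Spec}J}\bigl(\nu-1-\nu\log|\nu|\bigr).
\end{equation}

\item[III.] \textbf{Partition function.} Let $\Gamma^*(s)=\Gamma(s)/(\sqrt{2\pi}\,s^{s-1/2}e^{-s})$ and $\Gamma^*(-s)=1/\Gamma^*(s)$ for $s>0$. Take a real equilibrium, and let $\mathcal C\subset\mathbb R^N$ be the chamber in which the charges keep its ordering. Let $\beta>0$ if $n=0$, and $\beta<0$ otherwise. Then
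\begin{equation}\label{III}
\int_{\mathcal C}e^{-\beta U}dz=\prod_{\nu\in\operatorname{Spec}J}
\sqrt{\frac{2\pi}{|\beta\nu|}}\;e^{-\beta(\nu-1-\nu\log|\nu|)}\,
\frac{\Gamma^*(\beta\nu)}{\Gamma^*(\beta)} .
\end{equation}
\end{description}

The next section recalls the description of the equilibria. In Section 3 we derive I, in a form that also allows multiple charges. Section 4 contains the proof of II and shows how the normal modes single out the solutions of PIV. In Section 5 we prove III and state its analogue for complex equilibria, which remains a conjecture.

\section{Darboux transformations and canonical form}

The material of this section is known \cite{Ob,Ve,GGM1,GGM2}. We give it in the form needed below.

\subsection{Darboux transformations}

A Maya diagram is a set $M=\{\sigma+\lambda_i-i:\ i\ge1\}\subset\mathbb Z$, where $\sigma\in\mathbb Z$ and $\lambda$ is a partition. The boxes of $\lambda$ correspond to the pairs $i\in M$, $j\notin M$ with $i>j$, and the hook length of such a box is $i-j$.

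Let $\mathrm{He}_k$ be the monic Hermite polynomials for the weight $e^{-z^2/2}$. Suppose that $M$ consists of all integers below $p$ together with $p+k_1,\dots,p+k_l$, where $k_i\ge0$. Let $W_M$ be the Wronskian of $\mathrm{He}_{k_1},\dots,\mathrm{He}_{k_l}$, made monic. It depends only on $\lambda$ and has degree $|\lambda|$. Conjugating $\lambda$ amounts to the change $z\to iz$.

For $t\notin M$ put
\[
L_M=-\partial^2+\frac{z^2}4+\sigma-\frac12-2(\log W_M)'',\qquad
\psi_{M,t}=\frac{W_{M\cup\{t\}}}{W_M}\,e^{-z^2/4}.
\]
We have $\deg W_{M\cup\{t\}}-\deg W_M=t-\sigma$. Crum's formulas for iterated Darboux transformations of the oscillator give
\begin{equation}\label{crum}
L_M\psi_{M,t}=t\,\psi_{M,t},\qquad
\psi_{M\cup\{t\},t'}=\mathrm{const}\cdot\Bigl(\partial-\frac{\psi_{M,t}'}{\psi_{M,t}}\Bigr)\psi_{M,t'}\quad(t'\ne t).
\end{equation}

\subsection{Canonical form of an equilibrium}

Let $x_1,\dots,x_m$ be the positive charges and $y_1,\dots,y_n$ the negative ones. Put
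\[
P=\prod(z-x_i),\quad Q=\prod(z-y_j),\quad \psi=\frac PQ\,e^{-z^2/4},\quad f=\frac{\psi'}{\psi}.
\]
Equations (\ref{eq}) say that $f$ has no constant term at any of its poles. Hence $f'+f^2$ is regular at $x_i$, and near $y_j$ it equals $2(z-y_j)^{-2}+\mathrm{const}+O((z-y_j)^2)$. This is the condition of trivial monodromy. By \cite{Ob}, a monodromy-free rational potential $z^2/4+O(1)$ is, up to a constant, the potential of some $L_M$. So $Q=W_M$, and $\psi$ is an eigenfunction of $L_M$.

Consider the space
\[
\mathcal V=\{p\in\mathbb C[z]:\ (p/P)'(y_j)=0,\ j=1,\dots,n\}.
\]
It has codimension $n$, by Hermite interpolation. No eigenfunction of $L_M$ has a constant term at $y_j$, and $\psi$ has a simple pole there. Therefore $\mathcal V$ contains all $W_{M\cup\{t\}}$, $t\notin M$. Their degrees $n+t-\sigma$ are distinct. They omit exactly $n$ non-negative integers, because $M$ has exactly $n$ elements $\ge\sigma-n$. Thus
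\begin{equation}\label{basis}
\text{the polynomials } W_{M\cup\{t\}},\ t\notin M,\ \text{form a basis of }\mathcal V .
\end{equation}
Since $P\in\mathcal V$ and the eigenvalues $t$ are distinct, $P$ is one of them.

We translate $M$ so that this $t$ is $0$. The equilibrium then takes the form
\begin{equation}\label{can}
Q=W_M,\qquad P=W_{M\cup\{0\}},\qquad M=M(A,B):=\bigl(\mathbb Z_{<0}\setminus(-A)\bigr)\cup B,
\end{equation}
with finite sets $A,B\subset\mathbb Z_{>0}$. The symmetry $z_j\to iz_j$, $c_j\to-c_j$ of (\ref{eq}) preserves $J$ and exchanges $A$ and $B$.

Define the multiset
\[
H=\{i-j:\ i\in M,\ j\notin M\cup\{0\},\ i>j\}.
\]
The hook lengths of the partition of $P$ are $H\sqcup A$, and those for $Q$ are $H\sqcup B$. So $m=|H|+|A|$ and $n=|H|+|B|$. Counting the pairs $(i,j)$ according to their signs gives
\begin{equation}\label{count}
|H|=|A||B|+\sum_A a-\binom{|A|+1}2+\sum_B b-\binom{|B|+1}2 .
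\end{equation}

\section{Energy}

For a general label $(A,B)$ the polynomials (\ref{can}) may have multiple or common zeros. Our induction passes through such labels, so we treat them all. For a monic rational function $R=\prod(z-z_i)^{k_i}$ with distinct $z_i$, put
\[
\Delta(R)=\prod_{i<j}(z_i-z_j)^{2k_ik_j},\qquad E(R)=\Delta(R)\prod_i\gamma(k_i).
\]
The local factor is defined for all $k\in\mathbb Z$ by
\begin{equation}\label{gam}
\gamma(0)=1,\qquad \gamma(k+1)=(2k+1)^{2k+1}\gamma(k).
\end{equation}
We claim that for every $(A,B)$, with no assumption on multiplicities,
\begin{equation}\label{E}
E(P/Q)=\prod_{a\in A}a^a\prod_{b\in B}(-b)^b .
\end{equation}
As $\gamma(\pm1)=\pm1$, this contains (\ref{I}). In that case the left side of (\ref{I}) is $\operatorname{Disc}P\,\operatorname{Disc}Q/\operatorname{Res}(P,Q)^2$.

\subsection{One Darboux step}

Take $t\notin M\cup\{0\}$ and put
\[
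R=\frac{W_{M\cup\{0\}}}{W_M},\qquad S=\frac{W_{M\cup\{t\}}}{W_M},\qquad
\widetilde R=\frac{W_{M\cup\{0,t\}}}{W_{M\cup\{t\}}},\qquad q=\deg R .
\]
The functions $f=R'/R-z/2$ and $f_1=S'/S-z/2$ satisfy
\begin{equation}\label{ric}
f'+f^2=u,\qquad f_1'+f_1^2=u-t,
\end{equation}
where $u$ is the potential of $L_M$. Since $\deg S=q+t$, we can write $f-f_1=-tG$ with $G$ monic of degree $-1$. From (\ref{crum}) and (\ref{ric}),
\begin{equation}\label{G}
\widetilde R=GR,\qquad G'+G\,(f+f_1)=-1 .
\end{equation}

Let $k,l,\tilde k$ be the orders of $R,S,\widetilde R$ at a point $z_0$, and put $s=k+\tilde k$. The double poles in (\ref{ric}) give $k(k-1)=l(l-1)$. There are three possibilities.

\begin{description}
\item[A] $l\ne k$. Then $l=1-k$, and $G$ has a simple pole with residue $-(2k-1)/t$. So $\tilde k=k-1$, $s=2k-1$, and the leading coefficient of $G$ is $-s/t$.

\item[B] $l=k$ and $G(z_0)=0$. Then (\ref{G}) gives $(2k+1)G'(z_0)=-1$. So $\tilde k=k+1$, $s=2k+1$, and the leading coefficient of $G$ is $-1/s$.

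\item[C] $l=k$ and $G(z_0)\ne0$. Then the pole term in (\ref{G}) forces $k=\tilde k=0$.
\end{description}

Dividing (\ref{G}) by $G$ gives $-1/G=(\log GRS)'-z$. The left side has poles only at the points of type B, with residues $s$. Summing the residues, we find $\sum_{\rm B}s=\deg GRS$. The sum of $s$ over all points is $\deg R\widetilde R=2q-1$. Hence
\begin{equation}\label{sums}
\sum\nolimits_{\rm B}s=2q+t-1,\qquad \sum\nolimits_{\rm A}s=-t .
\end{equation}

\subsection{Product formula}

We now regroup the factors of $\Delta$ by points, as in Weil's reciprocity law for resultants (compare \cite{GT}). Number the points of types A and B as $z_i$, and let $e_i=\tilde k_i-k_i=\pm1$. The leading coefficient of $G$ at $z_i$ is $G_i=\prod_{j\ne i}(z_i-z_j)^{e_j}$.

If there are $N_+$ points of type B, there are $N_++1$ of type A, because $\deg G=-1$. We have $2(\tilde k_i\tilde k_j-k_ik_j)=e_is_j+s_ie_j$, and all $e_i,s_i$ are odd. Therefore
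\[
\frac{\Delta(\widetilde R)}{\Delta(R)}=\prod_{i<j}(z_i-z_j)^{e_is_j+s_ie_j}
=(-1)^{N_+(2N_++1)}\prod_iG_i^{\,s_i}.
\]
By (\ref{sums}), $N_+\equiv t-1\pmod 2$ and
\[
\prod_iG_i^{\,s_i}=\prod\nolimits_{\rm A}\Bigl(-\frac st\Bigr)^{s}\prod\nolimits_{\rm B}\Bigl(-\frac1s\Bigr)^{s}
=-\,t^{\,t}\prod\nolimits_{\rm A}s^{s}\prod\nolimits_{\rm B}s^{-s}.
\]
By (\ref{gam}), the ratio $\gamma(\tilde k)/\gamma(k)$ is $s^{-s}$ at a point of type A and $s^s$ at a point of type B. The local factors cancel, leaving
\begin{equation}\label{step}
E(\widetilde R)=(-t)^t\,E(R).
\end{equation}

Adding $t=-a$ to $M$ removes $a$ from $A$, and adding $t=b>0$ adjoins $b$ to $B$. So (\ref{step}) leads from $(A,B)$ to $(\emptyset,B)$ with the factor $\prod a^{-a}$. It leads from $(\emptyset,\emptyset)$, where $R=1$, to $(\emptyset,B)$ with the factor $\prod(-b)^b$. This proves (\ref{E}).

\section{Normal modes}

We return to unit charges. The matrix $J$ has the entries
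\[
J_{ij}=-\frac{2c_j}{(z_i-z_j)^2}\quad(i\ne j),\qquad J_{ii}=1+2\sum_{j\ne i}\frac{c_j}{(z_i-z_j)^2}.
\]
It is self-adjoint for the nondegenerate bilinear form $\langle v,v'\rangle=\sum c_iv_iv_i'$. Write $J=J_0+J_1$, where $J_0$ consists of the $xx$ and $yy$ blocks and $J_1$ of the two mixed blocks.

\subsection{Squares of the eigenvalues}

In the expansion of $\sum c_iF_i^2$ the three-particle terms cancel by partial fractions. The two-particle terms carry the factor $c_i+c_j$. What remains is the identity
\[
\frac12\sum_ic_iF_i^2=\Phi(x)-\Phi(y)-2\sum_{i<j}c_ic_j,\qquad
\Phi(x)=\frac12\sum_i x_i^2+\sum_{i<j}\frac4{(x_i-x_j)^2}.
\]
Taking second derivatives at a point where $F=0$, we get
\begin{equation}\label{sq}
J^2=\operatorname{Hess}\Phi(x)\oplus\operatorname{Hess}\Phi(y).
\end{equation}

We use the following theorem of \cite{FV}, where the variable is $z/\sqrt2$. If $W_M$ has simple zeros, the eigenvalues of $\operatorname{Hess}\Phi$ at these zeros are the squares of the hook lengths of its partition. Consequently the eigenvalues of $J$ are nonzero integers, and
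\begin{equation}\label{abs}
\text{their absolute values form the multiset }A\sqcup B\sqcup H\sqcup H .
\end{equation}
It remains to find the signs.

\subsection{Modes of one species}

We first compute $\mathcal K=\ker J_1$. The eigenvectors below extend the classical ones for Hermite zeros \cite{ABCOP}.

For $v\in\mathbb C^m$ write $\chi=\sum v_i/(z-x_i)=p/P$, with $\deg p<m$. The vector $(v,0)$ lies in $\mathcal K$ exactly when $\chi'(y_j)=0$ for all $j$, that is, when $p\in\mathcal V$. By (\ref{basis}), these $p$ have the basis $W_{M\cup\{-a\}}$, $a\in A$.

For such a basis element $\chi=\psi_{M,-a}/\psi_{M,0}$, so (\ref{crum}) gives
\begin{equation}\label{chi}
\chi''+2f\chi'=a\chi .
\end{equation}
With $\zeta=z-x_i$ we have
\[
f=\frac1\zeta-\frac{J_{ii}}2\,\zeta+O(\zeta^2),\qquad
\chi'=-\frac{v_i}{\zeta^2}-\sum_{l\ne i}\frac{v_l}{(x_i-x_l)^2}+O(\zeta).
\]
The residue of (\ref{chi}) at $x_i$ is therefore the $i$-th component of the equation $J_0(v,0)=a\,(v,0)$.

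The symmetry $z\to iz$, $c\to-c$ gives in the same way the vectors $(0,v)\in\mathcal K$, with eigenvalues $b\in B$. Thus
\begin{equation}\label{K}
\operatorname{Spec}J|_{\mathcal K}=A\sqcup B .
\end{equation}

\subsection{Signs of the eigenvalues}

By (\ref{sq}), $J^2$ is block diagonal. Hence $J_0J_1=-J_1J_0$, and $J^2$ commutes with both $J_0$ and $J_1$.

Let $\varphi(\nu)=\nu\varphi_1(\nu^2)$ be an odd polynomial, and put $T=J_0\varphi_1(J^2)$. This operator is self-adjoint and anticommutes with $J_1$. Also $\operatorname{tr}T=\operatorname{tr}\varphi(J)$, since $J_1\varphi_1(J^2)$ has zero diagonal blocks.

The image of $J_1$ is $\mathcal K^\perp$. The isomorphism $\mathbb C^N/\mathcal K\to\mathcal K^\perp$ induced by $J_1$ takes $T$ to $-T$, so
\[
\operatorname{tr}T=\operatorname{tr}T|_{\mathcal K}-\operatorname{tr}T|_{\mathcal K^\perp}.
\]
On the other hand, $\mathbb C^N/\mathcal K^\perp$ is dual to $\mathcal K$ and $T$ is self-adjoint, so
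\[
\operatorname{tr}T=\operatorname{tr}T|_{\mathcal K}+\operatorname{tr}T|_{\mathcal K^\perp}.
\]
Adding these equations and using (\ref{K}), we obtain
\[
\operatorname{tr}\varphi(J)=\sum_A\varphi(a)+\sum_B\varphi(b)
\]
for every odd polynomial $\varphi$. So for each $h>0$ the multiplicity of $h$ exceeds that of $-h$ by the number of times $h$ occurs in $A\sqcup B$. Together with (\ref{abs}) this proves the first formula in (\ref{II}).

For the second formula, note that $\sum c_iz_iF_i=0$ gives $\sum c_iz_i^2=(m-n)^2-N$. By (\ref{count}) we have $N=2\sum\nu-(m-n)^2$. Hence $\frac12\sum c_iz_i^2=\sum(\nu-1)$. The logarithmic part of $U$ is given by (\ref{I}), since the contributions of $H$ and $-H$ to $\sum\nu\log|\nu|$ cancel. This completes the proof of II.

In particular, the flow $\dot z=-F(z)$ has exactly $|H|$ unstable complex directions at an equilibrium. If $H$ is empty, then $mn=|A||B|=0$ by (\ref{count}). So every equilibrium with charges of both signs is a saddle.

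\subsection{Rational solutions of PIV}

Section 4.2 shows that the label can be read from $J$. The set $A$ is the spectrum of the modes that leave the negative charges at rest, and $B$ is that of the modes that leave the positive charges at rest.

The rational solutions of PIV correspond to chains of three steps, each adding or removing one integer, that carry a Maya diagram to its translate by $\pm1$ or $\pm3$ \cite{NY,GGM2}. In terms of labels, an equilibrium comes from a rational solution of PIV exactly in the following cases.

\begin{description}
\item[A] Generalized Hermite type. One of $A,B$ is empty and the other consists of consecutive integers, or $A=\{1,\dots,k\}$ and $B=\{1,\dots,l\}$.

\item[B] Okamoto type. Both $M(A,B)$ and $M(A,B)\cup\{0\}$ are closed under subtraction of $3$.
\end{description}

For example, when $A=\{1,\dots,k\}$ and $B=\{1,\dots,l\}$, the remaining eigenvalues are $\pm(a+b)$ with $a\in A$, $b\in B$. Appendix B gives an equilibrium outside both cases.

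\section{Partition function}

\subsection{Real equilibria}

Suppose that $W_M$ has simple zeros $z_i$. By \cite[Theorem 1]{FV}, the matrix with off-diagonal entries $-2(z_i-z_j)^{-2}$ and zero row sums has as eigenvalues the contents of the partition. For real zeros this matrix is positive semidefinite, so the partition has at most one row. Equivalently, at most one element of $M$ lies above the smallest integer missing from $M$.

Imposing this on both $M$ and $M\cup\{0\}$ leaves two families.

\begin{description}
\item[A] $P=\mathrm{He}_m$, $Q=1$, with spectrum $1,\dots,m$. Here (\ref{III}) is Mehta's formula
\[
\int_{\mathcal C}e^{-\beta U}dz=(2\pi/\beta)^{m/2}\beta^{-\beta m(m-1)/2}\prod_{\nu=1}^m\frac{\Gamma(\beta\nu)}{\Gamma(\beta)}.
\]

\item[B] $P=\mathrm{He}_{n-1}$, $Q=\mathrm{He}_n$, with spectrum $n,\pm1,\dots,\pm(n-1)$. The chamber is
\[
\mathcal C:\quad y_1>x_1>y_2>\dots>x_{n-1}>y_n .
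\]
\end{description}

\subsection{Interlacing integral}

Let $V(x)=\prod_{i<j}(x_i-x_j)$ and $\Pi=\prod_{i,j}|x_i-y_j|$. We show that for all $\theta>0$
\begin{equation}\label{int}
I:=\int_{\mathcal C}\Bigl(\frac{\Pi}{V(x)V(y)}\Bigr)^{2\theta}e^{(\sum x_i^2-\sum y_j^2)/2}\,dx\,dy
=\frac{\sqrt{2\pi}\;\Gamma(\theta+1)^{2n-1}}{(n-1)!\;\theta^{\,n-1}\,\Gamma(n\theta+1)} .
\end{equation}
The method is to recognize $I$ as the Hilbert--Schmidt norm of a known Markov operator.

Put $g=\theta+1$ and introduce on $\mathcal C$ the Dixon--Anderson kernels \cite{An,Fo}
\[
\Lambda(y,x)=\frac{\Gamma(ng)}{\Gamma(g)^n}\,\frac{V(x)\,\Pi^{g-1}}{V(y)^{2g-1}},\qquad
\Lambda^*(x,y)=\frac{e^{(\sum x_i^2-\sum y_j^2)/2}}{\sqrt{2\pi}\,\Gamma(g)^{n-1}}\,\frac{V(y)\,\Pi^{g-1}}{V(x)^{2g-1}} .
\]
Their product is a multiple of our integrand:
\begin{equation}\label{prod}
\int_{\mathcal C}\Lambda\Lambda^*\,dx\,dy=\frac{\Gamma(ng)}{\sqrt{2\pi}\,\Gamma(g)^{2n-1}}\;I .
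\end{equation}

Let $\mathsf P_\kappa$ be the monic Jack polynomials with parameter $\alpha=1/g$, for partitions $\kappa$ with at most $n-1$ parts. Okounkov and Olshanski \cite[Section 6]{OO} proved that
\begin{equation}\label{jack}
\int\Lambda(y,x)\mathsf P_\kappa(x)\,dx=d_\kappa\mathsf P_\kappa(y),\qquad
d_\kappa=\prod_{i=1}^{n-1}\frac{((n-i)g)_{\kappa_i}}{((n-i+1)g)_{\kappa_i}},
\end{equation}
where $(\cdot)_k$ is the rising factorial. In particular, $\Lambda$ is a probability density in $x$.

For $\Lambda^*$ we use Anderson's variables, defined at fixed $x$ by
\begin{equation}\label{and}
\frac{\prod_j(z-y_j)}{\prod_i(z-x_i)}=z-\eta_0-\sum_{i=1}^{n-1}\frac{\eta_i}{z-x_i}.
\end{equation}
They map the interlacing $y$ bijectively onto $\mathbb R\times\mathbb R_{>0}^{n-1}$, and
\[
\prod_{i\ge1}\eta_i=\frac{\Pi}{V(x)^2},\qquad d\eta=\frac{V(y)}{V(x)}\,dy,\qquad
\sum y_j^2-\sum x_i^2=\eta_0^2+2\sum_{i\ge1}\eta_i .
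\]
Hence
\[
\Lambda^*(x,y)\,dy=\frac{e^{-\eta_0^2/2}\,d\eta_0}{\sqrt{2\pi}}\prod_{i\ge1}\frac{\eta_i^{\,g-1}e^{-\eta_i}\,d\eta_i}{\Gamma(g)},
\]
a probability measure that does not depend on $x$.

By (\ref{and}), $\mathsf P_\kappa(y)$ is a homogeneous polynomial in $x$ and $\eta$, if $x_i$ and $\eta_0$ have weight $1$ and the other $\eta_i$ have weight $2$. At $\eta=0$ it equals $\mathsf P_\kappa(x,0)=\mathsf P_\kappa(x)$. Averaging over $\eta$ gives
\begin{equation}\label{tri}
\int\Lambda^*(x,y)\mathsf P_\kappa(y)\,dy=\mathsf P_\kappa(x)+\text{a symmetric polynomial of lower degree}.
\end{equation}

Let $\rho_n(y)$ be the probability density proportional to $V(y)^{2g}e^{-\sum y_j^2/2}$ on ordered $n$-tuples. The functions $\rho_n(y)\Lambda(y,x)$ and $\rho_{n-1}(x)\Lambda^*(x,y)$ are proportional, and both have integral $1$ over $\mathcal C$, so they coincide. Therefore $\Lambda$ defines a contraction $L^2(\rho_{n-1})\to L^2(\rho_n)$ with adjoint $\Lambda^*$. The left side of (\ref{prod}) is the square of its Hilbert--Schmidt norm, which a priori may be infinite.

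By (\ref{jack}) and (\ref{tri}), the operator $\Lambda^*\Lambda$ preserves the space of symmetric polynomials of degree at most $D$. It is triangular there, with trace $\sum_{|\kappa|\le D}d_\kappa$. Symmetric polynomials are dense in $L^2(\rho_{n-1})$, because $\rho_{n-1}$ has exponential moments. Letting $D\to\infty$, we find
\begin{equation}\label{sum}
\int_{\mathcal C}\Lambda\Lambda^*\,dx\,dy=\sum_\kappa d_\kappa
=\frac{\Gamma(ng)}{(n-1)!\;\theta^{\,n-1}\,\Gamma(n\theta+1)} .
\end{equation}
The sum is evaluated in Appendix A. Comparison with (\ref{prod}) proves (\ref{int}), including the convergence of the integral.

Finally, put $\beta=-\theta$ and $N=2n-1$. Rescaling the variables by $\sqrt\theta$ gives
\[
\int_{\mathcal C}e^{\theta U}dz=\theta^{-N/2-(n-1)\theta}\,I
=\Bigl(\frac{2\pi}\theta\Bigr)^{N/2}\frac{e^{-(n-1)\theta}\,n^{-n\theta}}{(n-1)!\,\sqrt n}\;\frac{\Gamma^*(\theta)^N}{\Gamma^*(n\theta)} .
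\]
This is (\ref{III}) for the spectrum $n,\pm1,\dots,\pm(n-1)$, and III is proved.

\subsection{Complex equilibria. An open case}

By II, the formal Laplace expansion of $\int e^{-\beta U}dz$ in powers of $1/\beta$ exists at every equilibrium. Up to a phase, its leading term is the right side of (\ref{III}) with $\Gamma^*$ replaced by $1$.

We conjecture that the full expansion is this leading term times the Stirling series of $\prod_\nu\Gamma^*(\beta\nu)/\Gamma^*(\beta)$. We have proved the integral formula only for the real equilibria. Statements I and II hold for all equilibria.

\section*{Appendices}
\appendix

\section{Summation of the eigenvalues}

For $\alpha,s>0$, telescoping gives
\begin{equation}\label{tel}
\sum_{k\ge l}\frac{\Gamma(k+\alpha)}{\Gamma(k+\alpha+s+1)}=\frac{\Gamma(l+\alpha)}{s\,\Gamma(l+\alpha+s)} .
\end{equation}
Write
\[
d_\kappa=\frac{\Gamma(ng)}{\Gamma(g)}\prod_{i=1}^{n-1}\frac{\Gamma(\kappa_i+(n-i)g)}{\Gamma(\kappa_i+(n-i+1)g)} .
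\]
We sum successively over $\kappa_1\ge\kappa_2$, then $\kappa_2\ge\kappa_3$, and so on, with $\kappa_n=0$. At the $i$-th step the factor that depends on $\kappa_i$ is
\[
\frac{\Gamma(\kappa_i+(n-i)g)}{\Gamma(\kappa_i+(n-i)g+i\theta+1)} .
\]
For $i=1$ this holds because $g=\theta+1$. By (\ref{tel}), the sum of this factor is
\[
\frac1{i\theta}\,\frac{\Gamma(\kappa_{i+1}+(n-i)g)}{\Gamma(\kappa_{i+1}+(n-i)g+i\theta)} .
\]
Its numerator cancels the denominator of the next factor of $d_\kappa$, which gives the stated form for $i+1$. After the last step we are left with $\Gamma(g)/\bigl((n-1)!\,\theta^{n-1}\Gamma(n\theta+1)\bigr)$. This proves (\ref{sum}).

\section{Examples}

The label $A=\{3\}$, $B=\{1\}$ is in neither case of Section 4.4, so it does not come from PIV. It gives
\[
P=z^4+6z^2+3,\qquad Q=z^4+2z^2-1,\qquad H=\{1,2,4\}.
\]
The spectrum is $3,1,\pm1,\pm2,\pm4$. Direct calculation gives $\operatorname{Disc}P=2^{10}3^3$, $\operatorname{Disc}Q=-2^{10}$ and $\operatorname{Res}(P,Q)=2^{10}$. The left side of (\ref{I}) is therefore $-27$, as the formula requires.

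The label $A=\{1,5\}$, $B=\emptyset$ gives $P/Q=z^2(z^2+5)/(z^2+3)$, with a double charge at the origin. Here $\Delta=5^5/3^3$ and $\gamma(2)\gamma(-1)^2=3^3$. So $E=5^5$, in agreement with (\ref{E}).

\end{document}
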